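\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Long initial runs of composite values of irreducible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varepsilon>0$ and let $L$ be large. We construct an irreducible polynomial $f\in\mathbb{Z}[X]$ without fixed prime divisor, whose coefficients have at most $L$ binary digits in total, such that $|f(m)|$ is composite whenever
$$|m|\leq \exp\left(L^{2/3}\exp\left(\Big(\frac{\log 2}{9}-\varepsilon\Big)\frac{\log L}{\log\log L}\right)\right).$$
This raises the exponent $1/2$, obtained by McCurley in 1986, to $2/3$. For sparse polynomials and coverings by classes of power residues, both $2/3$ and $(\log 2)/9$ are shown to be best possible.
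\end{abstract}

\maketitle

\section{Introduction and Statement of the Main Theorem}

L. M. Adleman and A. M. Odlyzko show in \cite{AO} that testing a polynomial for irreducibility can be reduced to testing its values for primality, provided that prime values appear early enough. The size of a polynomial $f(X)=a_nX^n+\cdots+a_0\in\mathbb{Z}[X]$ of degree $n$ is measured here by its \textbf{length}
$$L(f)=\sum_{i=0}^{n}\|a_i\|\:,$$
where $\|a\|$ is the number of binary digits of $|a|$, and $\|0\|=1$.

We call $f$ \textbf{admissible} if it is irreducible over $\mathbb{Q}$, its leading coefficient is positive, and no prime divides all of its values. Let $m(f)$ be the least value of $|m|$ among the integers $m$ for which $|f(m)|$ is prime, with $m(f)=\infty$ if there are none. The conjecture of V. Bunyakovsky \cite{Bun} implies that $m(f)$ is finite for admissible $f$. The work \cite{AO} leads to the problem of how large $m(f)$ can be in terms of $L(f)$.

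K. S. McCurley \cite{Mc1} proved that infinitely many admissible polynomials satisfy $m(f)\geq \exp\left(g(L(f))^{c}\right)$, where $c$ is a positive constant and
$$g(L)=\exp\left(\frac{\log L}{\log_2 L}\right).$$
Throughout, $\log_j$ denotes the $j$-fold iterated natural logarithm. In \cite{Mc2} he replaced this bound by
\begin{equation}\label{eq:Mc}
m(f)\geq \exp\left(c\,\sqrt{\frac{L(f)}{\log L(f)}}\right).
\end{equation}
For polynomials of fixed degree, McCurley \cite{Mc3} and, more recently, A. Kalmynin and S. Konyagin \cite{KK} have applied the Erd\H{o}s--Rankin method. The runs of composite values obtained in that way have only $L(f)^{1+o(1)}$ terms. To our knowledge \eqref{eq:Mc} has not been improved.

The square root in \eqref{eq:Mc} has a simple explanation. To make a positive proportion of the residues modulo $p$ into roots of $f$, one would normally impose a number of linear conditions proportional to $p$. Doing so for all $p\leq y$ requires about $y^2$ digits, and it leaves a proportion at least $e^{-O(y)}$ of the integers unsifted. We show that $1/2$ is nevertheless not the true exponent. We put
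$$\kappa=\frac{\log 2}{9}\:.$$

\begin{theorem}\label{thm1}
Let $0<\varepsilon<\kappa$ and let $L$ be sufficiently large in terms of $\varepsilon$. There is an admissible polynomial $f$ with $L(f)\leq L$, such that $|f(m)|$ is composite for all integers $m$ with
$$|m|\leq \exp\left(L^{2/3}g(L)^{\kappa-\varepsilon}\right).$$
Moreover, $f$ has at most $L^{1/3}$ non-zero coefficients, and each of these values has at least $L^{2/3}$ distinct prime factors.
\end{theorem}

In particular, an effective form $m(f)\leq\exp(CL(f)^{c})$ of Bunyakovsky's conjecture can hold only if $c>2/3$.

\medskip
\noindent\textit{Remark.} We do not determine the maximal order of $m(f)$. No general upper bound is known, not even finiteness. We do prove in Theorem \ref{thm4} that neither $2/3$ nor $\kappa$ can be increased by sieving with classes of power residues, for any polynomial with at most $L^{3/5}$ non-zero coefficients.

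\section{Basic Structure of the Argument}

Our polynomial has about $2T$ non-zero coefficients, where $T$ is a little smaller than $L^{1/3}$. Modulo each sieving prime $p$ all but two of them vanish. The two remaining exponents differ by an odd multiple of $(p-1)/2$, so that $f$ vanishes either at all quadratic residues or at all non-residues modulo $p$. Each prime thus removes half of the integers at the cost of only $O(T)$ congruences. Different primes use different pairs of exponents, and about $T^2$ pairs are available. This accounts for the exponent $2/3$.

The proof proceeds by two reductions:
\begin{equation}\label{eq:chain}
\text{Thm \ref{thm3}}\quad\underset{\mathsection\, 4}{\Longrightarrow}\quad\text{Thm \ref{thm2}}\quad\underset{\mathsection\, 3}{\Longrightarrow}\quad\text{Thm \ref{thm1}}\:.
\end{equation}
Theorem \ref{thm3} is proved in Section 5. The converse result in Section 6 is independent of \eqref{eq:chain}.

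The plan of prescribing $f$ modulo many primes so that its roots cover an interval is that of \cite{Mc1}, \cite{Mc2}. The factor $g(L)^{\kappa-\varepsilon}$ comes from exponents with many divisors related to shifted primes. This idea goes back to K. Prachar \cite{Pra} and to L. M. Adleman, C. Pomerance and R. S. Rumely \cite{APR}, and it was applied to the present problem in \cite{Mc1}. The new ingredient is that the exponents of $f$ form a difference basis, from which each prime selects its own pair.

\section{Sieving an Interval by Binomials}

Let $\beta$ be fixed with $0<\beta<\log 2$. For a large integer $T$ we set
\begin{equation}\label{eq:r}
r:=\left\lceil T^2g(T)^{\beta}\right\rceil.
\end{equation}

\begin{theorem}[Sieving by binomials]\label{thm2}
If $T$ is sufficiently large, there are a set $E$ of $2T$ integers in $[1,T^3]$, a set $P$ of $r$ odd primes not exceeding $T^3$, and binomials
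$$B_p(X)=X^{\alpha_p}-\sigma_pX^{\alpha_p'}\qquad (p\in P),$$
with distinct $\alpha_p,\alpha_p'\in E$ and $\sigma_p\in\{1,-1\}$, which have the following properties.
\begin{itemize}
\item For all $p\in P$ and $m\in\mathbb{Z}$,
\begin{equation}\label{eq:roots}
p\mid B_p(m)\quad\text{if and only if}\quad \left(\frac{m}{p}\right)\in\{0,\sigma_p\}\:.
\end{equation}
\item For all integers $m$ with $|m|\leq e^{r/9}$,
\begin{equation}\label{eq:cover}
\#\{p\in P\::\: p\mid B_p(m)\}\geq \frac r4\:.
\end{equation}
\end{itemize}
\end{theorem}

We postpone the proof and first derive Theorem \ref{thm1}. To this end we glue the binomials $B_p$ into one polynomial.

\begin{definition}\label{def:f}
Let $M=\prod_{p\in P}p$ and $n=\max E$. For $e\in E$ let $c_e$ be the integer with $1\leq c_e\leq 2M$ which is odd for $e=n$, is even for $e\neq n$, and for every $p\in P$ satisfies
$$c_e\equiv\begin{cases}1\pmod p,&\text{if } e=\alpha_p,\\ -\sigma_p\pmod p,&\text{if } e=\alpha_p',\\ 0\pmod p,&\text{otherwise.}\end{cases}$$
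We set
$$f(X)=2M+\sum_{e\in E}c_eX^e\:.$$
\end{definition}

As $M$ is odd, the Chinese Remainder Theorem gives exactly one such $c_e$ for each $e$. By construction,
\begin{equation}\label{eq:red}
f(X)\equiv B_p(X)\pmod p\qquad (p\in P).
\end{equation}

\begin{lemma}\label{lem:adm}
The polynomial $f$ is admissible.
\end{lemma}
\begin{proof}
The leading coefficient is positive and odd, all other coefficients are even, and $4\nmid 2M$. Hence $f$ is irreducible by Eisenstein's criterion.

A prime dividing all values of $f$ divides $f(0)=2M$, so it equals $2$ or lies in $P$. The value $f(1)$ is odd. For $p\in P$ we choose $m$ with $\left(\frac mp\right)=-\sigma_p$. Then $p\nmid f(m)$ by \eqref{eq:roots} and \eqref{eq:red}.
\end{proof}

\begin{lemma}\label{lem:comp}
For $|m|\leq e^{r/9}$ the integer $f(m)$ is non-zero and is divisible by at least $r/4$ primes from $P$.
\end{lemma}
\begin{proof}
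Since $f$ is irreducible of degree $n\geq 2T$, it has no integer root. The second assertion is a consequence of \eqref{eq:cover} and \eqref{eq:red}.
\end{proof}

\begin{lemma}\label{lem:len}
We have $L(f)\ll Tr\log T$.
\end{lemma}
\begin{proof}
There are $2T+1$ non-zero coefficients. Each is at most $2M\leq 2T^{3r}$ and so has $O(r\log T)$ binary digits. The vanishing coefficients contribute at most $n\leq T^3\leq Tr$.
\end{proof}

Now let $\varepsilon$ and $L$ be as in Theorem \ref{thm1}. We choose
$$\beta=\log 2-\varepsilon,\qquad T=\left\lfloor L^{1/3}g(L)^{-\kappa}\right\rfloor.$$
Then $\log T\sim\frac13\log L$, and thus $g(T)=g(L)^{1/3+o(1)}$. Since $\log 2=9\kappa$, we obtain from \eqref{eq:r}
\begin{equation}\label{eq:rL}
r=L^{2/3}g(L)^{-2\kappa+\beta/3+o(1)}=L^{2/3}g(L)^{\kappa-\varepsilon/3+o(1)}\:.
\end{equation}
We have $\log T=g(L)^{o(1)}$, so Lemma \ref{lem:len} gives
$$L(f)\leq L\,g(L)^{-\varepsilon/3+o(1)}\leq L$$
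for large $L$. For large $L$ we also have $2T+1\leq L^{1/3}$ and, by \eqref{eq:rL},
$$\frac r4\geq\frac r9\geq L^{2/3}g(L)^{\kappa-\varepsilon}\geq L^{2/3}\:.$$
All assertions of Theorem \ref{thm1} now follow from Lemmas \ref{lem:adm} and \ref{lem:comp}.

\section{Using a Difference Basis}

For Theorem \ref{thm2} we need many primes $p$ for which an odd multiple of $(p-1)/2$ is a difference of two elements of one small set. These primes are supplied by the following result.

\begin{theorem}[Supply of sieving primes]\label{thm3}
Let $0<\beta<\log 2$ and let $T$ be a sufficiently large integer. There is an odd positive integer $k\leq T/2$, such that at least $T^2g(T)^{\beta}$ primes $p\leq T^3$ have a representation
\begin{equation}\label{eq:rep}
p=2dh+1,\qquad d\mid k,\qquad 1\leq h\leq T^2.
\end{equation}
\end{theorem}

In this section we deduce Theorem \ref{thm2} from Theorem \ref{thm3}. Let $k$ be as above and let $P$ consist of $r$ of these primes. For each $p\in P$ we fix one representation \eqref{eq:rep}.

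Every integer $h$ with $1\leq h\leq T^2$ can be written as
\begin{equation}\label{eq:diff}
h=uT-v,\qquad 1\leq u\leq T,\quad 0\leq v\leq T-1,
\end{equation}
namely with $u=\lceil h/T\rceil$. This is the simplest of the classical difference bases (cf. \cite{RR}). We dilate it by $k$ and translate it by $1$.

\begin{definition}
Let
$$E=\{1+kv\::\: 0\leq v\leq T-1\}\cup\{1+kuT\::\: 1\leq u\leq T\}\:.$$
For $p\in P$, with $h$ from \eqref{eq:rep} and $u,v$ from \eqref{eq:diff}, we set
$$\alpha_p=1+kuT,\qquad \alpha_p'=1+kv\:.$$
\end{definition}

The set $E$ has $2T$ elements, and the largest is $1+kT^2\leq T^3$.

\begin{lemma}\label{lem:euler}
The relation \eqref{eq:roots} holds for either choice of the sign $\sigma_p$.
\end{lemma}
\begin{proof}
If $p\mid m$, then $p\mid B_p(m)$, because both exponents are positive. Let $p\nmid m$. We have
$$\alpha_p-\alpha_p'=kh=\frac kd\cdot\frac{p-1}{2}\:,$$
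and $k/d$ is odd. Euler's criterion therefore yields
$$B_p(m)\equiv m^{\alpha_p'}\left(\left(\frac mp\right)-\sigma_p\right)\pmod p.$$
As $p$ is odd, the right-hand side vanishes modulo $p$ exactly when $\left(\frac mp\right)=\sigma_p$.
\end{proof}

\begin{lemma}\label{lem:signs}
The signs $\sigma_p$ can be chosen so that \eqref{eq:cover} holds for all $|m|\leq e^{r/9}$.
\end{lemma}
\begin{proof}
We choose the $\sigma_p$ independently and uniformly from $\{1,-1\}$. For an integer $m$, let $N(m)$ denote the left-hand side of \eqref{eq:cover}. By Lemma \ref{lem:euler}, $N(m)$ is a sum of $r$ independent indicator variables, each equal to $1$ with probability $1/2$ or $1$. Hence $\mathbb{E}\,3^{-N(m)}\leq (2/3)^r$, and Markov's inequality gives
$$\mathbb{P}\left(N(m)<\frac r4\right)\leq\left(\frac23\cdot 3^{1/4}\right)^{r}\leq e^{-r/8}\:.$$
The probability that \eqref{eq:cover} fails for some $|m|\leq e^{r/9}$ is thus at most $(2e^{r/9}+1)e^{-r/8}$, which is less than $1$ for large $T$.
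\end{proof}

Lemmas \ref{lem:euler} and \ref{lem:signs} together give Theorem \ref{thm2}.

\medskip
\noindent\textit{Remark.} The exponent $2/3$ does not depend on Theorem \ref{thm3}. If we take $k=1$ and let $P$ be the set of odd primes up to $2T^2$, then Chebyshev's estimates give $\#P\asymp T^2/\log T$ and $L(f)\ll T^3$. The same construction then yields $m(f)\geq\exp(cL^{2/3}/\log L)$ with $L(f)\leq L$.

\section{Counting Shifted Primes}

We now prove Theorem \ref{thm3}, which is the last step towards Theorem \ref{thm1}. We need a lower bound for primes in arithmetic progressions, due to W. R. Alford, A. Granville and C. Pomerance.

\begin{lemma}\label{lem:AGP}
There is an absolute constant $D_0$ with the following property. For every sufficiently large $x$ there is a set $\mathcal{D}(x)$ of at most $D_0$ integers, all greater than $\log x$, such that
$$\pi(y;q,a)\geq\frac{\pi(y)}{2\phi(q)}$$
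whenever $(a,q)=1$, $1\leq q\leq\min\{x^{2/5},\,y/x^{3/5}\}$, and no element of $\mathcal{D}(x)$ divides $q$.
\end{lemma}
\begin{proof}
This is the case $B=2/5$ of the estimate (0.3) of \cite{AGP}, which is established in Section 2 of that paper for all $0<B<5/12$.
\end{proof}

We apply the lemma with $x=T^{5/2}$, so that $x^{2/5}=T$ and $x^{3/5}=T^{3/2}$. As usual, $\tau$ denotes the divisor function.

\begin{lemma}\label{lem:k}
There is an odd squarefree integer $k\leq T/2$, all of whose prime factors are at most $2\log T$, such that no element of $\mathcal{D}(x)$ divides $2k$ and
$$\tau(k)=g(T)^{\log 2+o(1)}\:.$$
\end{lemma}
\begin{proof}
Let $k_0=3\cdot5\cdot 7\cdots$ be the largest product of an initial segment of the odd primes that does not exceed $T/2$. By the prime number theorem, $k_0$ has $(1+o(1))\log T/\log_2T$ prime factors, and they are at most $2\log T$.

An element of $\mathcal{D}(x)$ that divides $2k_0$ is squarefree and greater than $2$, so it has an odd prime factor. For each such element we delete one of its odd prime factors from $k_0$. At most $D_0$ primes are deleted, and the remaining product $k$ has the stated properties.
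\end{proof}

At least half of the divisors of $k$ lie in $[\sqrt k,k]$. This interval is covered by at most $2\log T$ intervals $[D,2D)$ with $\sqrt k\leq D\leq k$. We may therefore fix such a $D$ for which the set
$$\mathcal{S}=\{d\::\: d\mid k,\ D\leq d<2D\}$$
satisfies
\begin{equation}\label{eq:S}
\#\mathcal{S}\geq\frac{\tau(k)}{4\log T}\:.
\end{equation}
We put $y=2DT^2$ and note that $T^2\leq y\leq T^3$.

\begin{lemma}\label{lem:count}
For every $d\in\mathcal{S}$ we have
$$\#\{p\leq y\::\:(p-1,2k)=2d\}\gg\frac{T^2}{\log T\,(\log_2T)^2}\:.$$
\end{lemma}
\begin{proof}
We have $2k\leq T=x^{2/5}$ and
$$\frac{y}{x^{3/5}}=2D\sqrt T\geq 2\sqrt{kT}\geq 2k\:.$$
Hence Lemma \ref{lem:AGP} applies to the modulus $q=2k$.

The reduced classes $a$ modulo $2k$ with $(a-1,2k)=2d$ are those with $a\equiv 1\pmod{2d}$ and $a\not\equiv0,1\pmod \ell$ for each prime $\ell\mid k/d$. By Lemma \ref{lem:k} and Mertens' theorem, their number is
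$$\prod_{\ell\mid k/d}(\ell-2)\geq\frac kd\prod_{3\leq\ell\leq2\log T}\left(1-\frac2\ell\right)\gg\frac{k}{d\,(\log_2T)^2}\:.$$
Each of them contains at least $\pi(y)/(2\phi(2k))\gg y/(k\log T)$ primes up to $y$. Since $y/d\geq T^2$, the lemma follows.
\end{proof}

A prime counted in Lemma \ref{lem:count} has the form $2dh+1$ with $1\leq h<y/(2d)\leq T^2$, so it satisfies \eqref{eq:rep}. Different values of $d$ give disjoint sets of primes. By \eqref{eq:S} and Lemma \ref{lem:k}, the total number of these primes is
$$\gg\frac{T^2\,\tau(k)}{(\log T\,\log_2T)^2}=T^2g(T)^{\log2+o(1)}\:.$$
This exceeds $T^2g(T)^{\beta}$ for large $T$. Theorem \ref{thm3} is proved, and by \eqref{eq:chain} so is Theorem \ref{thm1}.\qed

\section{Limit of Sieving by Power Residues}

One might hope to do better with other sets of exponents, with higher power residues, or by keeping more than two terms modulo each prime. We show that for sparse polynomials none of these changes improves the constants.

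\begin{definition}
For $K\geq1$ and $f\in\mathbb{Z}[X]$, let $\mathcal{C}_K(f)$ be the set of primes $p$ for which $f$ vanishes modulo $p$ on an entire coset of a subgroup of index at most $K$ in $\mathbb{F}_p^{*}$.
\end{definition}

For the polynomial of Definition \ref{def:f} we have $P\subseteq\mathcal{C}_2(f)$, by \eqref{eq:roots} and \eqref{eq:red}. Thus every value in the range of Theorem \ref{thm1} is divisible by a prime from $\mathcal{C}_2(f)$.

\begin{theorem}\label{thm4}
Let $\varepsilon>0$, let $L$ be sufficiently large in terms of $\varepsilon$, and let $1\leq K\leq\exp(\sqrt{\log L})$. Let $f$ be admissible, with $L(f)\leq L$ and with at most $L^{3/5}$ non-zero coefficients. Then there is an integer $m$ with
$$1\leq m\leq\exp\left(L^{2/3}g(L)^{\kappa+\varepsilon}\right),$$
such that $f(m)$ is not divisible by any prime from $\mathcal{C}_K(f)$.
\end{theorem}

In this section we write $f=\sum_{e\in E}a_eX^e$ with all $a_e\neq0$, and $t=\#E$. Since $\deg f<L$, the set $\Delta$ of positive differences of elements of $E$ lies in $[1,L]$. Clearly $\#\Delta\leq t^2$.

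\begin{lemma}\label{lem:partner}
Let $p\in\mathcal{C}_K(f)$, $e\in E$ and $p\nmid a_e$. Then $p=dh+1$, where $1\leq d\leq K$ and $h\mid e-e'$ for some $e'\in E\setminus\{e\}$.
\end{lemma}
\begin{proof}
Let $f$ vanish on $\gamma H$, where $H$ is a subgroup of $\mathbb{F}_p^*$ of order $h$ and index $d\leq K$. In $\mathbb{F}_p$ we have
$$0=\sum_{\zeta\in H}\zeta^{-e}f(\gamma\zeta)=h\sum_{\substack{e'\in E\\ e'\equiv e\ (\mathrm{mod}\ h)}}a_{e'}\gamma^{e'}\:.$$
Both $h$ and the term with $e'=e$ are non-zero in $\mathbb{F}_p$, so the last sum has a further term.
\end{proof}

\begin{lemma}\label{lem:two}
Every $p\in\mathcal{C}_K(f)$ satisfies $p\leq L^2$, and we have
\begin{align}
\#\mathcal{C}_K(f)&\leq K\sum_{\delta\in\Delta}\tau(\delta)\:,\label{eq:A}\\
\#\mathcal{C}_K(f)&\leq \frac Lt+L^{2/3}\:.\label{eq:B}
\end{align}
\end{lemma}
\begin{proof}
As $f$ is admissible, no prime divides all the $a_e$. By Lemma \ref{lem:partner}, each $p\in\mathcal{C}_K(f)$ therefore equals $dh+1$, with $d\leq K$ and with $h$ dividing an element of $\Delta$. This gives $p\leq KL+1\leq L^2$, as well as \eqref{eq:A}.

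For \eqref{eq:B} we fix $e\in E$ with $\|a_e\|\leq L/t$. At most $L/t$ primes divide $a_e$. By Lemma \ref{lem:partner} and the divisor bound, the number of remaining primes in $\mathcal{C}_K(f)$ is at most
$$Kt\max_{\delta\leq L}\tau(\delta)\leq L^{3/5+o(1)}\leq L^{2/3}\:.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
We claim that
\begin{equation}\label{eq:C}
\#\mathcal{C}_K(f)\leq L^{2/3}g(L)^{\kappa+o(1)}\:.
\end{equation}
Let $t_0=L^{1/3}g(L)^{-\kappa}$. For $t\geq t_0$ the claim follows from \eqref{eq:B}. For $t<t_0$ we put
$$j=\left\lfloor\frac{\log_2L-3\log_3L}{\log2}\right\rfloor$$
and use the elementary bound
$$\sum_{\delta\leq L}\tau(\delta)^j\leq\sum_{\delta\leq L}\tau_{2^j}(\delta)\leq L(1+\log L)^{2^j},$$
where $\tau_s(\delta)$ counts the ordered factorizations of $\delta$ into $s$ factors. Since $2^j\leq\log L/(\log_2L)^3$, we have
$$(1+\log L)^{2^j}=g(L)^{o(1)},\qquad L^{1/j}=g(L)^{\log2+o(1)}\:.$$
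H\"older's inequality and $\#\Delta\leq t_0^2$ now give
$$\sum_{\delta\in\Delta}\tau(\delta)\leq t_0^2\left(\frac{L}{t_0^2}\right)^{1/j}g(L)^{o(1)}=L^{2/3}g(L)^{-2\kappa+(\log2)/3+o(1)}\:.$$
Here $-2\kappa+(\log 2)/3=\kappa$. As $K=g(L)^{o(1)}$, the claim \eqref{eq:C} follows from \eqref{eq:A}.

For each $p\in\mathcal{C}_K(f)$ there is a residue class modulo $p$ on which $f$ does not vanish, because $f$ is admissible. By the Chinese Remainder Theorem these classes have a common element $m$ with
$$1\leq m\leq\prod_{p\in\mathcal{C}_K(f)}p\leq\exp\left(2\log L\cdot\#\mathcal{C}_K(f)\right).$$
In view of \eqref{eq:C}, this $m$ has the required size.
\end{proof}

\end{document}
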